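\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\ext}{\partial_{\mathrm{e}}S}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lsc}{lower semicontinuous}
\newcommand{\usc}{upper semicontinuous}
\newcommand{\anog}{Archimedean norm-complete dimension group with order-unit}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{WT}{Wehrung's Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of Wehrung's theorem]
{A short proof of Wehrung's theorem on intervals of norm-complete dimension groups}
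\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wehrung determined which functions on the state space of an \anog\ are suprema of intervals of the group. We give a short proof of his theorem, and of his solution to Goodearl's insertion problem. Both come from a single Cauchy sequence, whose construction rests on the fact that the median of three numbers is one of them. Only standard consequences of the Hahn--Banach theorem and Bauer's minimum principle are assumed; the theory of Choquet simplexes is not used.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of K. R. Goodearl and D. E. Handelman (see \cite{GH80} or \cite[Theorem 15.7]{Good86}), the elements of an \anog\ $(G,u)$ are the affine continuous functions on its state space whose value at each discrete extremal state $s$ lies in $s[G]$. The main result of F. Wehrung's paper \cite{Wehr97} extends this description from elements to \emph{intervals}, that is, nonempty upward directed lower subsets (see \cite[Theorem 2.13]{Wehr97}):

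\begin{WT}
Let $S$ be the state space of an \anog\ $(G,u)$. A function $q\colon S\to\RR\cup\{+\infty\}$ is the pointwise supremum of an interval of $G$ if and only if it is affine and \lsc, and $q(s)\in s[G]\cup\{+\infty\}$ for every discrete extremal state $s$.
\end{WT}

The same paper solves \cite[Problem 13]{Good86}, which asks for a version of Edwards' separation theorem \cite{Edw65} in which the inserted function belongs to $G$.\smallskip

The proof in \cite{Wehr97} is the only earlier one that we know. It takes as given Edwards' theorem, results on envelopes over a Choquet simplex, a density theorem, and the \emph{strict} insertion theorem \cite[Theorem 13.5]{Good86} (see also \cite[Theorem 3.5]{Pard}). It then carries out four inductive constructions of monotone Cauchy sequences \cite[Lemmas 2.7, 2.9 and 2.10]{Wehr97}, which settle the case of finite-valued affine functions. The general statements are reduced to that case by truncating and passing to envelopes.\smallskip

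We replace these constructions and reductions by one sequence, which is not required to be monotone (Theorem~\ref{T:Insert}). Suppose that $x\in G$ lies almost between two functions $p\leq q$. At an extremal state $s$, the best correction of $x(s)$ is the median of $p(s)$, $x(s)$ and $q(s)$. Being one of these three numbers, it obeys the same arithmetic constraint as they do. Strict insertion therefore applies, and gives an element near $x$ with half the error. The limit solves Problem 13, and Wehrung's Theorem follows by making two choices of $p$ (Theorem~\ref{T:Main}). A reader who grants strict insertion, as \cite{Wehr97} does, needs only these two proofs. So that no work is hidden in that result, we also prove it in Section~\ref{S:Prel}, by three applications of Bauer's principle. Section~\ref{S:Monoid} recovers the description of the monoid of norm-closed intervals.\smallskip

Several of the ideas are classical. Passing from strict to non-strict insertion by halving the error goes back to Dieudonn\'e \cite{Die44}, and is a usual way to finish the proof of Edwards' theorem. The statements of Section~\ref{S:Prel} are known. Its two-point argument is that of the Kakutani--Stone approximation theorem \cite{Kak41}, with directed sets in place of lattice operations; Edwards and Vincent-Smith \cite{EVS68} made this replacement for linear spaces of affine functions. For lattice-ordered groups, approximation and separation theorems with arithmetic constraints appear in \cite{AMS22}. What we add is the observation that the halving argument respects these constraints, and that control of its first term gives the whole of Wehrung's Theorem.

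\section*{Notation and Terminology}

Our terminology is that of \cite{Good86}, and $\NN=\{1,2,\dots\}$. A \emph{dimension group} is a directed, unperforated, partially ordered abelian group with \emph{interpolation}: whenever $a,b\leq c,d$, some $x$ satisfies $a,b\leq x\leq c,d$. It is \emph{Archimedean} if $na\leq b$ for all $n\in\NN$ implies $a\leq0$.

Throughout, $(G,u)$ is an Archimedean dimension group with order-unit, normed by
\[
\|x\|=\inf\{k/n\colon k,n\in\NN,\ -ku\leq nx\leq ku\}.
\]
We leave aside the trivial case $G=\{0\}$. A \emph{state} is a positive homomorphism $s\colon G\to\RR$ with $s(u)=1$; it is \emph{discrete} if its range $s[G]$ is cyclic. The states form a nonempty compact convex subset $S$ of $\RR^G$. We write $\ext$ for the set of its extreme points, and $\Aff(S)$ for the space of affine continuous real functions on $S$.\smallskip

Lower semicontinuous functions take values in $\RR\cup\{+\infty\}$, and \usc\ functions in $\RR\cup\{-\infty\}$. \emph{Affine} means both convex and concave. The symbols $\leq$, $\vee$, $\wedge$, $\bigvee$ are understood pointwise on $S$, and $f\ll g$ means that $f(s)<g(s)$ for all $s\in S$.\smallskip

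We use four standard facts, none of which involves interpolation or completeness.

\begin{itemize}
\item[(A)] The evaluation map $G\to\Aff(S)$ is an embedding of ordered groups, isometric for the supremum norm \cite[Theorem 4.14 and Chapter 7]{Good86}. \emph{We identify $G$ with its image}, so that $x(s)=s(x)$ and $u=1$.

\item[(B)] (Bauer's principle \cite{Bau58}.) A concave \lsc\ function on $S$ attains its minimum at some point of $\ext$.

\item[(C)] A convex \lsc\ function on $S$ is the supremum of its minorants in $\Aff(S)$ \cite[Proposition I.1.2]{Alf71}.

\item[(D)] (Hahn--Banach.) Let $N\colon G\to\RR$ be subadditive, with $N(nx)=nN(x)$ for all $n\in\NN$ and $x\in G$. Then for each $z\in G$ there is a homomorphism $t\colon G\to\RR$ with $t\leq N$ and $t(z)=N(z)$.
\end{itemize}

To obtain (D), extend $N$ to the rational vector space $\QQ G$ by $N(x/n)=N(x)/n$, and apply the Hahn--Banach extension theorem, with rational scalars, to the real-valued functional $\rho z\mapsto\rho N(z)$ on $\QQ z$.

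\section{Preliminaries; directed sets, strict insertion}\label{S:Prel}

Norm-completeness is not needed in this section.

\begin{lemma}\label{L:Bauer}
Let $\mathcal{F}$ be an upward directed set of concave \lsc\ functions on $S$. If for each $s\in\ext$ some $f\in\mathcal{F}$ satisfies $f(s)>0$, then some $f\in\mathcal{F}$ satisfies $f\gg0$.
\end{lemma}

\begin{proof}
The function $\bigvee\mathcal{F}$ is \lsc, and it is concave because $\mathcal{F}$ is upward directed. By (B), $\bigvee\mathcal{F}\gg0$. So the open sets $\{s\colon f(s)>0\}$, for $f\in\mathcal{F}$, form an upward directed cover of the compact space $S$, and one of them equals $S$.
\end{proof}

The next lemma is one half of the Goodearl--Handelman criterion for extremal states \cite[Theorem 3.1]{GH80}. We adapt to it the usual Hahn--Banach argument for envelopes at an extreme point.

\begin{lemma}\label{L:Extr}
For $s\in\ext$ and $r\in\RR\cup\{+\infty\}$, the set $\{x\in G\colon s(x)<r\}$ is upward directed.
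\end{lemma}

\begin{proof}
Define a subadditive function $N\colon G\to\RR$ by
\[
N(x)=\inf\{s(c)\colon c\in G,\ 0,x\leq c\}.
\]
Let $n\in\NN$. If $0,(n+1)x\leq c$, then $x,nx\leq c$, since the order is pointwise. Hence $0,x\leq c,c-nx$. An interpolant $d$ satisfies $0,x\leq d$ and $0,nx\leq c-d$, so that $s(c)\geq N(x)+N(nx)$. Thus $N((n+1)x)=N(x)+N(nx)$, and by induction $N$ satisfies the hypothesis of (D).

Now let $a,b\in G$ with $s(a)\leq s(b)<r$. Choose a homomorphism $t\leq N$ with $t(a-b)=N(a-b)$. For $y\geq0$ we have $N(-y)=0$ and $N(y)=s(y)$, so $t$ and $s-t$ are positive. Each of them is thus a nonnegative multiple of a state. As $s$ is extremal, $t=\lambda s$ for some $\lambda\geq0$, whence
\[
N(a-b)=\lambda s(a-b)\leq0<r-s(b).
\]
So there is $c\in G$ with $0,a-b\leq c$ and $s(c)<r-s(b)$. Then $a,b\leq b+c$ and $s(b+c)<r$.
\end{proof}

Together these lemmas give the following one, which is obtained from simplex theory in \cite[Lemma 2.4(b)]{Wehr97}.

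\begin{lemma}\label{L:Dir}
If $q$ is concave and \lsc, then $\{x\in G\colon x\ll q\}$ is upward directed.
\end{lemma}

\begin{proof}
Let $a,b\in G$ with $a,b\ll q$. By interpolation, $F=\{x\in G\colon a,b\leq x\}$ is downward directed. For each $s\in\ext$, Lemma~\ref{L:Extr} gives $x\in F$ with $x(s)<q(s)$. Lemma~\ref{L:Bauer}, applied to $\{q-x\colon x\in F\}$, gives $x\in F$ with $x\ll q$.
\end{proof}

We can now prove the strict insertion theorem (compare \cite[Theorem 13.5]{Good86}).

\begin{proposition}\label{P:Strict}
Let $p$ be convex and \usc, and let $q$ be concave and \lsc. Suppose that for each $s\in\ext$ some number $m$ in the closure $\overline{s[G]}\subseteq\RR$ satisfies $p(s)<m<q(s)$. Then $p\ll x\ll q$ for some $x\in G$.
\end{proposition}

\begin{proof}
Put $D=\{x\in G\colon x\ll q\}$.\smallskip

\noindent\textbf{Claim.} \textsl{For each $s\in\ext$, some $x\in D$ satisfies $x(s)>p(s)$.}\smallskip

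\noindent\textit{Proof of Claim.} By Lemma~\ref{L:Extr} and a change of sign, the set $F=\{x\in G\colon x(s)>p(s)\}$ is downward directed. By Lemma~\ref{L:Bauer}, applied to $\{q-x\colon x\in F\}$, it is enough to find, for each $t\in\ext$, some $x\in F$ with $x(t)<q(t)$.

For $t=s$ such an $x$ exists because, by hypothesis, the open set $(p(s),q(s))$ meets $s[G]$. For $t\neq s$, choose $y\in G$ with $y(s)>y(t)$. For large $n\in\NN$ there is an integer $k$ with
\[
p(s)-ny(s)<k<q(t)-ny(t),
\]
since the right side eventually exceeds the left side by more than $1$. Take $x=ny+ku$. \qed~Claim.\smallskip

By Lemma~\ref{L:Dir} and the Claim, Lemma~\ref{L:Bauer} applies to $\{x-p\colon x\in D\}$. It gives $x\in D$ with $p\ll x$.
\end{proof}

\section{Insertion and suprema of intervals in the norm-complete case}\label{S:Main}

\begin{definition}\label{D:Adm}
A function $h\colon S\to\RR\cup\{\pm\infty\}$ is \emph{admissible} if $h(s)\in\overline{s[G]}\cup\{\pm\infty\}$ for all $s\in\ext$.
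\end{definition}

A subgroup of $\RR$ is either dense, or cyclic and closed. So $h$ is admissible exactly when $h(s)\in s[G]\cup\{\pm\infty\}$ for all \emph{discrete} $s\in\ext$. The first assertion below is therefore \cite[Theorem 2.11]{Wehr97}, the solution to Goodearl's Problem 13.

\begin{theorem}\label{T:Insert}
Suppose that $G$ is norm-complete. Let $p\leq q$ be admissible functions, with $p$ convex and \usc\ and $q$ concave and \lsc. Then $p\leq x\leq q$ for some $x\in G$.

Moreover, given $\eps>0$ and any convex \usc\ function $f\leq q$, admissible or not, one can also require $f-\eps\leq x$.
\end{theorem}

\begin{proof}
We prove both assertions at once; for the first alone, take $f=p$ and $\eps=1$. Put $\delta_n=2^{-n}\eps/3$. We construct $x_0,x_1,\ldots$ in $G$ such that
\begin{equation}\label{Eq:Ind}
p-\delta_n\ll x_n\ll q+\delta_n
\qquad\text{and}\qquad
\|x_{n+1}-x_n\|\leq\delta_n.
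\end{equation}
Proposition~\ref{P:Strict} gives $x_0$ with $(p\vee f)-\delta_0\ll x_0\ll q+\delta_0$: at $s\in\ext$, take $m=q(s)$ if this is finite, and a large integer otherwise.

Given $x_n$, consider the functions
\[
p'=(p-\delta_{n+1})\vee(x_n-\delta_n),\qquad
q'=(q+\delta_{n+1})\wedge(x_n+\delta_n).
\]
The first is convex and \usc, the second concave and \lsc. For $s\in\ext$, let $m$ be the median of $p(s)$, $x_n(s)$ and $q(s)$:
\[
m=\begin{cases}
p(s)&\text{if }x_n(s)<p(s),\\
q(s)&\text{if }x_n(s)>q(s),\\
x_n(s)&\text{otherwise.}
\end{cases}
\]
In each case $m$ is finite and belongs to $\overline{s[G]}$. Also $p(s)\leq m\leq q(s)$, and $|m-x_n(s)|<\delta_n$ by the first part of \eqref{Eq:Ind}. Hence $p'(s)<m<q'(s)$. Proposition~\ref{P:Strict} gives $x_{n+1}\in G$ with $p'\ll x_{n+1}\ll q'$, which completes the induction.

By \eqref{Eq:Ind}, the sequence converges to some $x\in G$ with $p\leq x\leq q$. Finally, $x\geq x_0-2\delta_0\geq f-3\delta_0=f-\eps$.
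\end{proof}

Wehrung's Theorem is now immediate.

\begin{theorem}\label{T:Main}
Suppose that $G$ is norm-complete. For a function $q\colon S\to\RR\cup\{+\infty\}$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $q=\bigvee\ag$ for some interval $\ag$ of $G$;
\item[\rm(ii)] $q$ is affine, \lsc\ and admissible.
\end{itemize}
When they hold, $\ag_q=\{x\in G\colon x\leq q\}$ is a norm-closed interval with supremum $q$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) A supremum of affine continuous functions is convex and \lsc, and it is concave when the family is upward directed. Moreover, $q(s)$ is the supremum of a nonempty subset of $s[G]$, so it lies in $\overline{s[G]}\cup\{+\infty\}$.\smallskip

(ii)$\Rightarrow$(i) Clearly $\ag_q$ is a norm-closed lower set. For $a,b\in\ag_q$, the function $p=a\vee b$ is convex, continuous and admissible, so Theorem~\ref{T:Insert} gives $x\in\ag_q$ with $a,b\leq x$. Thus $\ag_q$ is upward directed.

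With $p=-\infty$, the same theorem shows that $\ag_q$ is nonempty, and that $f-\eps\leq\bigvee\ag_q$ whenever $f\in\Aff(S)$, $f\leq q$ and $\eps>0$. By (C), $q=\bigvee\ag_q$.
\end{proof}

\section{The monoid of norm-closed intervals}\label{S:Monoid}

Intervals are ordered by inclusion, and $\ag+\bg$ is the lower set generated by the sums $a+b$ with $a\in\ag$ and $b\in\bg$. The correspondence of \cite[Corollary 3.2]{Wehr97} now requires no further iteration. The first step of the proof below is modelled on that of \cite[Proposition 2.15]{Wehr97}.

\begin{corollary}\label{C:Monoid}
Suppose that $G$ is norm-complete. Then the norm-closed intervals of $G$ form an ordered monoid, and $q\mapsto\ag_q$ is an isomorphism onto it from the ordered monoid of admissible affine \lsc\ functions on $S$. Its inverse is $\ag\mapsto\bigvee\ag$.
\end{corollary}

\begin{proof}
Let $\ag$ be a norm-closed interval, put $q=\bigvee\ag$, and let $x\in\ag_q$ and $\eps>0$. Lemma~\ref{L:Bauer}, applied to $\{a-x+\eps\colon a\in\ag\}$, gives $a\in\ag$ with $x-a\ll\eps$. Lemma~\ref{L:Dir} then gives $v\in G$ with $0,x-a\leq v\ll\eps$. So $x-v\in\ag$ and $\|v\|\leq\eps$. As $\ag$ is closed, $x\in\ag$. Hence $\ag=\ag_q$, and by Theorem~\ref{T:Main} the two maps are mutually inverse. Both preserve order.

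The interval $\ag_0$ is neutral for addition, and clearly $\ag_q+\ag_r\subseteq\ag_{q+r}$. Conversely, let $c\in\ag_{q+r}$. Theorem~\ref{T:Insert} gives $x\in G$ with $c-r\leq x\leq q$, and then $c=x+(c-x)\in\ag_q+\ag_r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS22}
M. Abbadini, V. Marra and L. Spada,
\emph{Stone-Gelfand duality for metrically complete lattice-ordered groups},
arXiv:2210.15341.

\bibitem{Alf71}
E. M. Alfsen,
\emph{Compact Convex Sets and Boundary Integrals},
Springer-Verlag, 1971.

\bibitem{Bau58}
H. Bauer,
\emph{Minimalstellen von Funktionen und Extremalpunkte},
Arch. Math. \textbf{9} (1958), 389--393.

\bibitem{Die44}
J. Dieudonn\'e,
\emph{Une g\'en\'eralisation des espaces compacts},
J. Math. Pures Appl. \textbf{23} (1944), 65--76.

\bibitem{Edw65}
D. A. Edwards,
\emph{S\'eparation des fonctions r\'eelles d\'efinies sur un simplexe de Choquet},
C. R. Acad. Sci. Paris \textbf{261} (1965), 2798--2800.

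\bibitem{EVS68}
D. A. Edwards and G. F. Vincent-Smith,
\emph{A Weierstrass-Stone theorem for Choquet simplexes},
Ann. Inst. Fourier (Grenoble) \textbf{18} (1968), no.~1, 261--282.

\bibitem{Good86}
K. R. Goodearl,
\emph{Partially Ordered Abelian Groups with Interpolation},
Math. Surveys Monogr. \textbf{20}, Amer. Math. Soc., 1986.

\bibitem{GH80}
K. R. Goodearl and D. E. Handelman,
\emph{Metric completions of partially ordered abelian groups},
Indiana Univ. Math. J. \textbf{29} (1980), 861--895.

\bibitem{Kak41}
S. Kakutani,
\emph{Concrete representation of abstract $(M)$-spaces},
Ann. of Math. \textbf{42} (1941), 994--1024.

\bibitem{Pard}
E. Pardo,
\emph{Metric completions of ordered groups and $K_0$ of exchange rings},
Trans. Amer. Math. Soc. \textbf{350} (1998), 913--933.

\bibitem{Wehr97}
F. Wehrung,
\emph{Norm-closed intervals of norm-complete ordered abelian groups},
Positivity \textbf{1} (1997), 271--290; arXiv:math/0501460.
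Statement numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
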